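\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{MainTheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\CArea}{CArea}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\av}{av}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}

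\title{Additive kinematic formulas for continuous flag area measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Local additive kinematic formulas are known for flag area measures given by smooth differential forms. We prove such a formula for every continuous, translation invariant and equivariant valuation with values in the measures on $G/H$, where $G\subset\O(n)$ is transitive on the unit sphere and $H$ is any closed subgroup. In general the finite sum must be replaced by a pairing with distributions on $G/H$, and we determine when a finite sum suffices. It does for all locally determined measures, which turn out to be smooth. For these we find the formulas in closed form on all real flag manifolds, and we describe the associated algebra for the three series of symplectic groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

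\subsection{Smooth and continuous flag area measures}

Let $V=\R^n$, $n\geq2$, with unit sphere $\Sph$, and let $\K(V)$ be the set of convex bodies with the Hausdorff metric. A map $\Phi$ from $\K(V)$ to a vector space is a \emph{valuation} if $\Phi(K\cup L)+\Phi(K\cap L)=\Phi(K)+\Phi(L)$ whenever $K\cup L$ is convex. By a \emph{transitive group} we mean a closed subgroup $G\subset\O(n)$ that is transitive on $\Sph$. Compact groups and their homogeneous spaces carry their invariant probability measures.

Schneider \cite{Sch75} characterized the classical area measures and proved local additive kinematic formulas for them. Wannerer \cite{Wan} established such formulas for the smooth area measures of any transitive group and computed them for the unitary group; see also \cite{BerDual}. Abardia-Ev\'equoz and Bernig passed from the sphere to $M=G/H$, where $H$ lies in the stabilizer $\O(n-1)$ of $e_1$. A valuation with values in the measures on $M$ is a \emph{smooth flag area measure} if it is obtained by integrating a smooth translation invariant form on $V\times M$ over the lifted normal cycle. Let $\Area^G_M$ be the space of the $G$-equivariant ones.

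\begin{theorem}[{\cite[Theorem 1]{AB}}]\label{thm_AB}
Let $G$ be transitive and $H\subset G\cap\O(n-1)$ closed. Then $\Area^G_M$ is finite-dimensional. For each $\Phi\in\Area^G_M$ there are finitely many $\Psi_\alpha,\Psi'_\alpha\in\Area^G_M$ such that
\begin{equation}\label{eq_finite}
\int_G\Phi(K+gL,\kappa\cap g\lambda)\,dg=\sum_\alpha\Psi_\alpha(K,\kappa)\Psi'_\alpha(L,\lambda)
\end{equation}
for all $K,L\in\K(V)$ and all Borel sets $\kappa,\lambda\subset M$.
\end{theorem}

The coproduct $A(\Phi)=\sum\Psi_\alpha\otimes\Psi'_\alpha$ makes the dual space $\Area^{G,*}_M$ a commutative algebra. In \cite{AB} this algebra is determined for $G=\SO(n)$, and the formulas are worked out for $H=\mathrm S(\O(p)\times\O(q))$.

Smoothness is a hypothesis on how a measure is constructed. In \cite{ABD}, flag area measures are defined by continuity alone, although only the smooth ones are classified. On the sphere, Knoerr has recently replaced smoothness by a geometric condition. Let $\pi:M\to\Sph$, $gH\mapsto ge_1$, and write $h_K$ for the support function. Call $\Phi$ \emph{locally determined} if $\Phi(K)=\Phi(L)$ on $\pi^{-1}(U)$ whenever $h_K=h_L$ on an open set $U\subset\Sph$.

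\begin{theorem}[\cite{Kno}]\label{thm_Kno}
Let $G\subset\SO(n)$ be transitive. Every weakly continuous, translation invariant, $G$-equivariant and locally determined map from $\K(V)$ to the measures on $\Sph$ is a smooth area measure.
\end{theorem}

It remains to ask what becomes of Theorem \ref{thm_AB} on general $M$, and when neither smoothness nor locality is assumed.

\subsection{Results of the present paper}

Let $G$ be transitive, let $H$ be \emph{any} closed subgroup of $G$, and put $M=G/H$. We write $\CArea^G_M$ for the space of weakly continuous, translation invariant valuations $\Phi$ with values in the signed measures on $M$ such that $\Phi(gK,gf)=\Phi(K,f)$. Here $\Phi(K,f)=\int f\,d\Phi(K)$ and $(gf)(x)=f(g^{-1}x)$.

Let $W=e_1^\perp$. For $f\in C^2(\Sph)$, let $D^2f(u)$ be the Hessian of the $1$-homogeneous extension of $f$, restricted to $u^\perp$. Let $\K^+$ be the dense set of bodies for which $h_K$ is smooth and $D^2h_K>0$. For $K\in\K^+$ and $g\in G$ put
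\[
X_K(g):=D^2h_{g^{-1}K}(e_1)\in\Sym^2W .
\]
This is the inverse shape operator, written in the frame $ge_2,\dots,ge_n$. Let $\cP$ be the span of the minors of all sizes, including the constant $1$, viewed as polynomials on $\Sym^2W$. Each $P\in\cP$ defines a smooth \emph{rotation measure} $\Phi_P\in\Area^G_G$, whose density on $K\in\K^+$ is $P\circ X_K$ (Lemma \ref{lem_rot}).

Fix a basis $P_1,\dots,P_N$ of $\cP$ with $P_N=\det$, and put $\Phi_i:=\Phi_{P_i}$. Laplace expansion gives constants $c^i_{k,l}$, independent of $G$, with
\[
P_i(X+Y)=\sum_{k,l}c^i_{k,l}P_k(X)P_l(Y).
\]
For a function $f$ on $M$ and $x\in M$, define $f^x$ on $G$ by $f^x(g):=f(gx)$. Let $\omega_n$ be the area of $\Sph$.

\begin{MainTheorem}[Kinematic formulas for continuous flag area measures]\label{main_general}
For every $\Phi\in\CArea^G_M$ there are $c\in\R$ and distributions $\mu_1,\dots,\mu_N$ on $M$ such that, for all $K\in\K(V)$ and $f\in C^\infty(M)$,
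\begin{equation}\label{eq_rep}
\Phi(K,f)=c\vol(K)\int_Mf\,dx+\sum_i\big\langle\mu_i(x),\Phi_i(K,f^x)\big\rangle .
\end{equation}
For all $K,L\in\K(V)$ and $f_1,f_2\in C^\infty(M)$ we then have
\begin{equation}\label{eq_general}
\int_G\Phi(K+gL,f_1\cdot gf_2)\,dg=\sum_{i,k,l}c^i_{k,l}\big\langle\mu_i(x),\Phi_k(K,f_1^x)\Phi_l(L,f_2^x)\big\rangle+c\,\Xi .
\end{equation}
Here, with support functions pulled back to $G$ by $g\mapsto ge_1$,
\[
\Xi=\frac{\omega_n}{n}\sum_{k,l}c^N_{k,l}\int_M\Big[\Phi_k(K,h_Kf_1^x)\Phi_l(L,f_2^x)+\Phi_k(K,f_1^x)\Phi_l(L,h_Lf_2^x)\Big]dx .
\]
\end{MainTheorem}

Examples:
\begin{enumerate}[(i)]
\item If $c=0$ and the $\mu_i$ are multiples of the Dirac mass at the base point, \eqref{eq_general} is a finite sum. By Theorem \ref{main_local} below, this covers Theorem \ref{thm_AB}.
\item If $c=0$, every choice of \emph{measures} $\mu_i$ in \eqref{eq_rep} gives an element of $\CArea^G_M$.
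\item The support function of a continuous, translation invariant, $\SO(n)$-equivariant Minkowski valuation defines an element of $\CArea^{\SO(n)}_\Sph$. For these, Schuster and Wannerer \cite{SW} proved a sharper form of \eqref{eq_rep}, involving only the classical area measures. Their convolution representation is the model for ours.
\end{enumerate}

One would like to keep the finite sum \eqref{eq_finite}. We say that $\Phi$ has a \emph{finite kinematic formula} if \eqref{eq_finite} holds with finitely many $\Psi_\alpha,\Psi'_\alpha\in\CArea^G_M$. For $K\in\K^+$ the measure $\Phi(K)$ has a smooth density (Lemma \ref{lem_gen}). Its value at the base point is denoted by $\phi(K)$, and we call $\phi$ the \emph{generating functional} of $\Phi$.

\begin{MainTheorem}[Finite kinematic formulas]\label{main_finite}\leavevmode
\begin{enumerate}[(i)]
\item An element $\Phi\in\CArea^G_M$ has a finite kinematic formula if and only if there is a finite union $Z$ of $H$-orbits in $\Sph$ such that
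\[
\int_H\phi(K+\vartheta L)\,d\vartheta-\phi(K)-\phi(L),\qquad K,L\in\K^+,
\]
depends only on the germs of $h_K$ and $h_L$ along $Z$.
\item For $H=\{1\}$, this happens if and only if $\Phi$ is the sum of a $1$-homogeneous element and finitely many right translates of smooth rotation measures $\Phi_P$.
\item All elements of $\CArea^G_M$ have finite kinematic formulas if and only if $H$ is transitive on $\Sph$.
\end{enumerate}
\end{MainTheorem}

So the literal extension of Theorem \ref{thm_AB} to continuous measures fails on every $M$ to which that theorem applies. It becomes true if locality is assumed. Let $I\subset\Sym(\Sym^2W)$ be the ideal generated by the squares of the elements $w\otimes w$, $w\in W$. By polarization, its generators are the quadrics $x_{ij}x_{kl}+x_{ik}x_{jl}+x_{il}x_{jk}$ of \cite[Theorem 3]{AB}.

\begin{MainTheorem}[Locally determined measures]\label{main_local}
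Let $H\subset G\cap\O(n-1)$. For $\Phi\in\CArea^G_M$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\Phi$ is locally determined;
\item $\Phi$ is smooth;
\item $\Phi=\Phi_P$ for a unique $H$-invariant $P\in\cP$.
\end{enumerate}
Under the isomorphism $\Area^G_M\cong\cP^H$, the kinematic coproduct is
\begin{equation}\label{eq_coproduct}
(AP)(X,Y)=\int_HP(X+\vartheta Y\vartheta^{-1})\,d\vartheta .
\end{equation}
In particular, $\Area^{G,*}_M\cong\big(\Sym(\Sym^2W)/I\big)^H$ for every transitive group $G$.
\end{MainTheorem}

For $M=\Sph$ the implication (i)$\Rightarrow$(ii) is contained in Theorem \ref{thm_Kno}, and for $G=\SO(n)$ the last assertion is \cite[Theorem 3]{AB}. Our proof uses neither result.

We next make \eqref{eq_coproduct} explicit for all real flags. Split $\{2,\dots,n\}$ into blocks of sizes $p_1,\dots,p_r\geq1$. Let $G=\SO(n)$ and $H=\mathrm S(\O(p_1)\times\dots\times\O(p_r))$. The \emph{type} of $J\subset\{2,\dots,n\}$ is the multi-index $\ba\leq\bp$ that counts its elements in each block. Let $\epsilon(J)$ be the sign of the permutation $(J,J^c)$, and put $\binom{\bp}{\ba}:=\prod_i\binom{p_i}{a_i}$. Define
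\[
s_\ba:=\binom{\bp}{\ba}^{-1}\sum_{J\text{ of type }\ba}\det X_{J,J},\qquad
\tilde s_\ba:=\binom{\bp}{\ba}^{-1}\sum_{J\text{ of type }\ba}\epsilon(J)\det X_{J,J^c},
\]
the second only when $n-1=2\ell$ and $|\ba|=\ell$. Put $S_\ba:=\Phi_{s_\ba}$ and $\tilde S_\ba:=\Phi_{\tilde s_\ba}$. Let $d_j$ be the number of $\ba\leq\bp$ with $|\ba|=j$.

\begin{MainTheorem}[Real flag manifolds]\label{main_real}
The $S_\ba$ are linearly independent. For even $n$ they span $\Area^G_M$. For $n-1=2\ell$, the $\tilde S_\ba$ span a complement to their span, of dimension $e=d_\ell-d_{\ell-1}$. With all terms involving $\tilde S$ omitted for even $n$,
\begin{align*}
A(S_\ba)&=\sum_{\bb\leq\ba}\binom{\ba}{\bb}S_\bb\otimes S_{\ba-\bb}+\delta_{\ba,\bp}\,(-1)^\ell\sum_{|\bb|=\ell}\binom{\bp}{\bb}\tilde S_\bb\otimes\tilde S_\bb,\\
A(\tilde S_\ba)&=\tilde S_\ba\otimes S_0+S_0\otimes\tilde S_\ba .
\end{align*}
Consequently, with $e=0$ for even $n$, $\deg x_i=1$ and $\deg u_\alpha=\ell$,
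\[
\Area^{G,*}_M\cong\R[x_1,\dots,x_r,u_1,\dots,u_e]\big/\big\langle x_i^{p_i+1},\ x_iu_\alpha,\ u_\alpha u_\beta-(-1)^\ell\delta_{\alpha\beta}x^\bp\big\rangle .
\]
\end{MainTheorem}

The cases $r=1$ and $r=2$ are those of \cite{Sch75} and \cite{AB}. For complete flags in odd dimension, $e$ is the $\ell$-th Catalan number.

Finally, let $V=\mathbb H^{m+1}$ and $G=\Sp(m+1)\cdot\Gamma$, where $\Gamma$ is $\{1\}$, $\mathrm U(1)$ or $\Sp(1)$. Let $M$ consist of a unit vector $v$ together with an orthogonal decomposition of $(v\mathbb H)^\perp$ into quaternionic subspaces of dimensions $m_1,\dots,m_r\geq 1$. For $r=1$ this is the sphere. For a vector space $E$ put
\[
\cB_m(E):=\Sym(\Sym^2E)\big/\big\langle(w\otimes w)^{m+1}:w\in E\big\rangle .
\]
Let $C$ and $C'$ be the standard representations of $\Sp(1)$ and $\SL(2,\C)$ on $\C^2$.

\begin{MainTheorem}[Quaternionic flag manifolds]\label{main_quat}
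There is an isomorphism of graded algebras
\[
\Area^{G,*}_M\otimes\,\C\cong\Big(\Lambda(\Sym^2C\otimes C')\otimes\bigotimes_{i=1}^r\cB_{m_i}(C\otimes C')\Big)^{\Gamma\times\SL(2,\C)} .
\]
The six exterior generators have degree $\frac12$, and the ten generators of each $\cB_{m_i}(C\otimes C')$ have degree $1$.
\end{MainTheorem}

For fixed $r$ the number of variables does not depend on the dimension, as in Wannerer's description of the unitary case. The same invariant theory underlies Bernig's computation of the dimensions of the spaces of invariant valuations \cite{BerQuat}. To our knowledge, the algebra was not known in all dimensions even for $r=1$.

Some questions are left open. We do not decide which distributions in \eqref{eq_rep} produce measures. For $H\neq\{1\}$, Theorem \ref{main_finite} gives a criterion and not a list. Theorem \ref{main_quat} does not give minimal generators of the ring of invariants.

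\section{Existence of kinematic formulas for continuous flag area measures}

In this section we prove Theorem \ref{main_general}. Functions and measures on $M$ are identified with right $H$-invariant functions and measures on $G$.

\subsection{Generating functionals}

Let $\Phi\in\CArea^G_M$. By the uniform boundedness principle, the total variation $\|\Phi(K)\|$ is bounded on bounded families of bodies. Hence $\Phi(K,f)$ is jointly continuous on $\K(V)\times C(M)$.

By McMullen's decomposition \cite[Section 6.3]{SchBook}, $\Phi=\sum_{k=0}^n\Phi^{(k)}$ with $\Phi^{(k)}$ homogeneous of degree $k$. Each $\Phi^{(k)}(K)$ is a fixed linear combination of the measures $\Phi(jK)$, so $\Phi^{(k)}\in\CArea^G_M$. The component $\Phi^{(0)}$ is a constant multiple of $dx$. By Hadwiger's characterization of the volume, $\Phi^{(n)}(K)=c\vol(K)\,dx$.

\begin{lemma}\label{lem_gen}
For $k\geq1$ there is a symmetric $k$-linear map $\bar\Phi_k$ from $C^\infty(\Sph)^k$ to the measures on $G$, with $\bar\Phi_k(h_K,\dots,h_K)=\Phi^{(k)}(K)$ for $K\in\K^+$, such that:
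\begin{enumerate}[(i)]
\item $\|\bar\Phi_k(f_1,\dots,f_k)\|\leq C\prod_i\|f_i\|_{C^2}$;
\item $\bar\Phi_k(f_1,\dots,f_k)=0$ if some $f_i$ is linear;
\item $\bar\Phi_k$ is weakly continuous under uniform convergence of arguments that stay bounded in $C^2$;
\item $\bar\Phi_k(f_1,\dots,f_k)$ has the smooth density $g\mapsto T_k(g^{-1}f_1\otimes\dots\otimes g^{-1}f_k)$, where $T_k$ is a symmetric $H$-invariant distribution on $\Sph^k$ supported on the diagonal.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with the construction of Goodey and Weil \cite{GW}. The polarization of $\Phi^{(k)}$ is symmetric, Minkowski multilinear, weakly continuous and translation invariant. If $R\geq C\|f\|_{C^2}$, then $f=(R+f)-R$ is a difference of support functions. This gives the multilinear extension and (i)--(iii).

By equivariance, $g\bar\Phi_k(f_1,\dots,f_k)=\bar\Phi_k(gf_1,\dots,gf_k)$. Differentiate in $g$ and use (i). It follows that each right invariant derivative of order $q$ of $\bar\Phi_k(f_1,\dots,f_k)$ is a measure of norm at most $C_q\prod_i\|f_i\|_{C^{q+2}}$. By the Sobolev embedding theorem there is a smooth density, and its value at $1\in G$ is a continuous multilinear form. The kernel theorem turns this form into a distribution $T_k$.

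Equivariance gives the formula for the density, and right $H$-invariance of the density gives the $H$-invariance of $T_k$. The Goodey--Weil distribution of any real valued, continuous, translation invariant homogeneous valuation is supported on the diagonal \cite[Proposition 3.3]{Ale00}. Applying this to all $\Phi^{(k)}(\cdot,f)$ shows the same for $T_k$.
\end{proof}

Thus, for $K\in\K^+$ and with a constant $\phi_0$,
\begin{equation}\label{eq_density}
\Phi(K)=\phi(g^{-1}K)\,dg,\qquad\phi(K)=\phi_0+\sum_{k=1}^nT_k(h_K^{\otimes k}).
\end{equation}
For $f_1,f_2\in C(M)$ put
\[
A\Phi(K,f_1;L,f_2):=\int_G\Phi(K+gL,f_1\cdot gf_2)\,dg .
\]
This expression is continuous in $K$ and $L$. By a monotone class argument, \eqref{eq_finite} holds for Borel sets if and only if its analogue holds for continuous functions.

Let $K,L\in\K^+$. Insert the density $\phi(a^{-1}(K+gL))$, substitute $b=g^{-1}a$, and use that $f_2$ is right $H$-invariant. We obtain
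\begin{equation}\label{eq_double}
A\Phi(K,f_1;L,f_2)=\int_G\int_Gf_1(a)f_2(b)\,\phi_H(a^{-1}K,b^{-1}L)\,da\,db,
\end{equation}
where $\phi_H(K,L):=\int_H\phi(K+\vartheta L)\,d\vartheta$.

\subsection{Rotation measures}

\begin{lemma}\label{lem_rot}
For each $P\in\cP$ there is a unique $\Phi_P\in\CArea^G_G$ with generating functional $P(X_K(1))$. It is smooth and locally determined. For $K,L\in\K(V)$ and $f_1,f_2\in C(G)$,
\begin{equation}\label{eq_rotkin}
A\Phi_i(K,f_1;L,f_2)=\sum_{k,l}c^i_{k,l}\Phi_k(K,f_1)\Phi_l(L,f_2).
\end{equation}
\end{lemma}

\begin{proof}
We use the forms from \cite[Section 4]{AB}. On $V\times G$ let $\sigma_i=\langle ge_i,dx\rangle$ and $\omega_{i1}=\langle ge_i,d(ge_1)\rangle$ for $2\leq i\leq n$. Let $\rho$ be a left invariant form that restricts to a volume form on the fibers of $G\to\Sph$.

For $K\in\K^+$ the lifted normal cycle is parametrized by $g\mapsto(\nabla h_K(ge_1),g)$, and on it $\sigma_i=\sum_jX_K(g)_{ij}\,\omega_{j1}$. Hence, for $|J|=|J'|$, the form
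\[
\bigwedge_{i\in J}\sigma_i\wedge\bigwedge_{j\notin J'}\omega_{j1}\wedge\rho
\]
restricts to a non-zero constant times $\det X_K(g)_{J,J'}\,dg$. Integration over the normal cycle yields weakly continuous, translation invariant and locally determined valuations; see \cite{ABD,Kno}. This proves existence. Uniqueness and equivariance follow from the density of $\K^+$.

Since $X_{a^{-1}K+b^{-1}L}(1)=X_K(a)+X_L(b)$, formula \eqref{eq_double} gives \eqref{eq_rotkin} on $\K^+$. The general case follows by continuity.
\end{proof}

\subsection{Kinematic formulas}

Let $\Val_k$ be the Banach space of real valued, continuous, translation invariant, $k$-homogeneous valuations. We need the following theorem of Alesker \cite[Theorem 5.2.1]{Ale06}. If $k<n$ and $\psi\in\Val_k$ is a smooth vector for $\GL(V)$, then $\psi$ is the integral over the normal cycle of a smooth translation invariant form of bidegree $(k,n-1-k)$.

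For $K\in\K^+$ let
\[
\eta_K:=\Lambda^k(\nabla^2h_K):V\setminus\{0\}\to\operatorname{End}\Lambda^kV
\]
be the matrix of $k\times k$ minors of the full Hessian. It is homogeneous of degree $-k$, and its norms will be taken on $\Sph$. Parametrizing the normal cycle by $u\mapsto(\nabla h_K(u),u)$, we see that a valuation $\psi$ as above satisfies
\begin{equation}\label{eq_alesker}
\psi(K)=\int_\Sph\langle\tau(u),\eta_K(u)\rangle\,du,\qquad K\in\K^+,
\end{equation}
for some smooth function $\tau$.

\begin{proposition}\label{prop_rep}
If $\Phi\in\CArea^G_M$ is homogeneous of degree $1\leq k\leq n-1$, there are distributions $\nu_i$ on $G$ such that $\phi(K)=\sum_i\langle\nu_i,P_i\circ X_K\rangle$ for all $K\in\K^+$.
\end{proposition}

\begin{proof}
For $\chi\in C_c^\infty(\GL(V))$ put $\chi_a(g):=\chi(ag)$, $g\in G$, and
\[
\psi_\chi(K):=\int_{\GL(V)}\Phi(a^{-1}K,\chi_a)\,da .
\]
Then $\psi_\chi\in\Val_k$, and $\|\psi_\chi\|\leq C\|\chi\|_\infty$ when the support of $\chi$ lies in a fixed compact set. Moreover $\psi_\chi(b^{-1}K)=\psi_{\chi(b^{-1}\cdot)}(K)$. So $\psi_\chi$ is a smooth vector, and \eqref{eq_alesker} applies to it. By \eqref{eq_density} and the unimodularity of $\GL(V)$,
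\[
\psi_\chi(K)=\int_{\GL(V)}\chi(a)\phi(a^{-1}K)\,da,\qquad K\in\K^+ .
\]

For a finite formal linear combination $\gamma=\sum_j\gamma_j[K_j]$ of bodies in $\K^+$, put
\[
\eta_\gamma:=\sum_j\gamma_j\eta_{K_j},\qquad F_\gamma(a):=\sum_j\gamma_j\phi(a^{-1}K_j).
\]
The function $F_\gamma$ is smooth on $\GL(V)$. By \eqref{eq_alesker}, $|\int\chi F_\gamma|\leq C(\chi)\|\eta_\gamma\|_{C^0}$. Fix a compact neighborhood $\Omega$ of $1$, and apply the uniform boundedness principle on the Fr\'echet space of test functions supported in $\Omega$. We obtain $C$ and $s$ such that
\begin{equation}\label{eq_ubp}
\Big|\int\chi F_\gamma\,da\Big|\leq C\|\chi\|_{C^s}\|\eta_\gamma\|_{C^0}
\end{equation}
for all $\gamma$ and all such $\chi$.

For $b\in\GL(V)$ we have
\[
F_{b^{-1}\gamma}(a)=F_\gamma(ba),\qquad \eta_{b^{-1}\gamma}(y)=\Lambda^kb^{-1}\circ\eta_\gamma(b^{-t}y)\circ\Lambda^kb^{-t}.
\]
Iterated difference quotients of $b\mapsto b^{-1}\gamma$ at $b=1$ are again formal linear combinations. Apply \eqref{eq_ubp} to them and pass to the limit. For every right invariant differential operator $D$ of order at most $q$ this gives
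\[
\Big|\int\chi\,DF_\gamma\,da\Big|\leq C_D\|\chi\|_{C^s}\|\eta_\gamma\|_{C^q}.
\]
Near $1$, the derivatives of $F_\gamma$ up to order $q$ are therefore bounded by $C_q\|\eta_\gamma\|_{C^q}$ in a Sobolev space $H^{-s'}$, where $s'$ does not depend on $q$. Take $q>s'+n^2/2$. Then the Sobolev embedding theorem gives $|F_\gamma(1)|\leq C\|\eta_\gamma\|_{C^q}$.

Now $\nabla^2h_K(ge_1)=g\,(0\oplus X_K(g))\,g^{-1}$, and $G\to\Sph$ has smooth local sections. Hence
\[
\Big|\sum_j\gamma_j\phi(K_j)\Big|\leq C\max_i\Big\|\sum_j\gamma_j\,P_i\circ X_{K_j}\Big\|_{C^q(G)} .
\]
So $(P_i\circ X_K)_i\mapsto\phi(K)$ defines a bounded linear functional on a subspace of $C^q(G)^N$. The Hahn--Banach theorem provides the $\nu_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_general}]
The components of degrees $0$ and $n$ have the form \eqref{eq_rep}, since $\int_Gf^x\,dg=\int_Mf$. Let $\Phi$ be homogeneous of degree $1\leq k\leq n-1$, and let $K\in\K^+$. As $X_{g^{-1}K}(a)=X_K(ga)$, Proposition \ref{prop_rep} gives
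\[
\Phi(K,f)=\sum_i\Big\langle\nu_i(a),\int_Gf(g)P_i(X_K(ga))\,dg\Big\rangle=\sum_i\big\langle\nu_i(a),\Phi_i(K,f^{a^{-1}H})\big\rangle .
\]
This is \eqref{eq_rep}, with $\mu_i$ the image of $\nu_i$ under $a\mapsto a^{-1}H$.

The map $x\mapsto f^x$ is smooth from $M$ to $C(G)$, and $\Phi_i$ is jointly continuous. Therefore the function $x\mapsto\Phi_i(K,f^x)$ depends continuously on $K$ in $C^\infty(M)$. This extends \eqref{eq_rep} to all bodies. It also allows us to interchange $\mu_i$ with the integral over $G$ in \eqref{eq_general}. Since $(f_1\cdot gf_2)^x=f_1^x\cdot g(f_2^x)$, formula \eqref{eq_rotkin} yields the first sum in \eqref{eq_general}.

For the volume term we use $\vol(K)=\frac{\omega_n}{n}\Phi_N(K,h_K)$. The function $a\mapsto\int_M(f_1\cdot gf_2)^x(a)\,dx$ on $G$ is constant, with value $\int_Mf_1\cdot gf_2$. Hence
\[
\vol(K+gL)\int_Mf_1\cdot gf_2=\frac{\omega_n}{n}\int_M\Phi_N\big(K+gL,\,(h_K+gh_L)\,f_1^x\cdot gf_2^x\big)\,dx .
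\]
Integrating over $G$ and applying \eqref{eq_rotkin} to both summands gives $\Xi$.
\end{proof}

\section{Finite kinematic formulas}

The aim of this section is Theorem \ref{main_finite}. The main step is a classification of the measures whose generating functional has finite support.

\subsection{Polynomials on symmetric matrices}

Let $E$ be a finite-dimensional real or complex vector space, and denote its Schur modules by $\Sigma^\lambda E$. The algebra $\Sym(\Sym^2E)$ acts on the polynomials on $\Sym^2E$ by differential operators with constant coefficients. Under the pairing $(D,P)\mapsto(DP)(0)$, the graded dual of $\cB_m(E)$ is the space $\cP_m(E)$ of polynomials that have degree at most $m$ on every line with a direction $w\otimes w$.

The next lemma is classical. For $m=1$, compare \cite{BCO,Sha}.

\begin{lemma}\label{lem_poly}
As a $\GL(E)$-module, $\cB_m(E)\cong\bigoplus_{\lambda_1\leq m}\Sigma^{2\lambda}E$. The space $\cP_1(E)$ is the span of the minors.
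\end{lemma}

\begin{proof}
We may complexify. Let $\Delta_i$ be the leading principal minors. The polynomials on $\Sym^2E$ form the multiplicity free sum of the modules $(\Sigma^{2\lambda}E)^*$, and this summand is generated by $\Delta^\lambda=\prod_i\Delta_i^{\lambda_i-\lambda_{i+1}}$; see \cite[Section 5.7]{GoWa}.

Every minor is affine in rank one directions, so $\Delta^\lambda\in\cP_{\lambda_1}(E)$. On the other hand, $\Delta^\lambda$ has degree $\lambda_1$ in $x_{11}$. Thus the submodule $\cP_m(E)$ contains exactly the summands with $\lambda_1\leq m$. For $m=1$ these are generated by $1$ and the $\Delta_i$, whose translates are combinations of minors by the Cauchy--Binet formula.
\end{proof}

\subsection{Generating functionals with finite support}

The oscillating test functions in the following proof are borrowed from the theory of null Lagrangians \cite{BCO}.

\begin{proposition}\label{prop_rigid}
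Let $\Phi\in\CArea^G_G$ and $k\geq1$. Suppose that $T_k$ is supported in $\{(u,\dots,u):u\in Z\}$ with $Z$ finite. If $k=1$, suppose also that $Z$ is a single point. Then
\[
T_k(f^{\otimes k})=\sum_{u\in Z}P_u(D^2f(u)),
\]
where each $P_u$ is a linear combination of $k\times k$ minors on $\Sym^2u^\perp$.
\end{proposition}

\begin{proof}
Write $T_k=\sum_uT^u$ with $T^u$ supported at $(u,\dots,u)$. Each $T^u$ is a symmetric multilinear form on finite jets at $u$, which we extend to complex valued functions.

Fix $u\in Z$. Choose an open set $U\ni u$ and a compact neighborhood $\mathcal O$ of $1\in G$ such that $gu'\notin U$ for all $g\in\mathcal O$ and $u'\in Z\setminus\{u\}$. Let $\chi\in C_c^\infty(U)$ be real and equal to $1$ near $u$. If $f_1$ is supported in $U$, then on $\mathcal O$ the density of $\bar\Phi_k(f_1,\dots,f_k)$ is
\begin{equation}\label{eq_localdensity}
T^u(g^{-1}f_1\otimes\dots\otimes g^{-1}f_k).
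\end{equation}

\emph{Step 1: $T^u$ has order at most $2$ in each argument.}
Suppose $T^u\neq0$, and let $q$ be its order in the first argument. Choose $f_2,\dots,f_k$ and a covector $\xi$ at $u$ for which the principal symbol in this argument is not zero. Let $w$ be a smooth real function with $dw(u)=\xi$, and take $f_1=\chi e^{itw}$. As $t\to\infty$, the modulus of \eqref{eq_localdensity} is $t^q|\zeta(g)|+O(t^{q-1})$, uniformly on $\mathcal O$. Here $\zeta$ is continuous and $\zeta(1)\neq0$. The total variation is thus at least a positive multiple of $t^q$. By Lemma \ref{lem_gen}(i) it is $O(t^2)$, so $q\leq2$.

\emph{Step 2: $T^u$ depends only on the $D^2f_i(u)$.}
Let $f_1$ be linear. If $k\geq2$, then
\[
T^u(f_1\otimes f_2\otimes\cdots)=T_k(f_1\otimes\chi f_2\otimes\cdots)=0
\]
by Lemma \ref{lem_gen}(ii). If $k=1$, then $T^u=T_1$ and the conclusion is the same. A function $f$ with $D^2f(u)=0$ has the same $2$-jet at $u$ as a linear function. By Step 1,
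\[
T^u(f_1\otimes\dots\otimes f_k)=\bar P\big(D^2f_1(u),\dots,D^2f_k(u)\big)
\]
for a symmetric multilinear form $\bar P$. Put $P_u(X):=\bar P(X,\dots,X)$.

\emph{Step 3: $P_u$ is affine in rank one directions.}
We may assume $k\geq2$. Let $\xi$ and $f_3,\dots,f_k$ be arbitrary, and choose $w$ as before. The functions $f^t:=t^{-2}\chi e^{itw}$ are bounded in $C^2$ and tend to $0$ uniformly as $t\to\infty$. By Lemma \ref{lem_gen}(iii), $\bar\Phi_k(f^t,\overline{f^t},f_3,\dots,f_k)\to0$ weakly.

However, $D^2f^t=-\chi e^{itw}\,dw\otimes dw+O(t^{-1})$, and the two oscillating factors cancel. So the densities \eqref{eq_localdensity} converge uniformly on $\mathcal O$ to a continuous function, which must vanish on the interior of $\mathcal O$. Its value at $1$ is
\[
\bar P\big(\xi\otimes\xi,\xi\otimes\xi,D^2f_3(u),\dots,D^2f_k(u)\big).
\]
Hence the second derivative of $P_u$ in the direction $\xi\otimes\xi$ is zero. Lemma \ref{lem_poly} completes the proof.
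\end{proof}

\subsection{The criterion}

A function on a product of two sets has \emph{finite rank} if it is a finite sum of products of functions on the factors. Having rank at most $R$ is expressed by the vanishing of determinants of size $R+1$. In that case the factors can be chosen as linear combinations of partial functions.

\begin{lemma}\label{lem_rank}
An element $\Phi\in\CArea^G_M$ has a finite kinematic formula if and only if $\phi_H$ has finite rank on $\K^+\times\K^+$.
\end{lemma}

\begin{proof}
If \eqref{eq_finite} holds, compare the densities at $(1,1)$ in \eqref{eq_double}. This gives $\phi_H=\sum\psi_\alpha\otimes\psi_\alpha'$, where $\psi_\alpha,\psi'_\alpha$ are the generating functionals of $\Psi_\alpha,\Psi'_\alpha$.

Conversely, let $\phi_H$ have rank $R$. By \eqref{eq_double}, $A\Phi$ has rank at most $R$ as a function of $(K,f_1)$ and $(L,f_2)$ with $K,L\in\K^+$. By continuity the same holds for all bodies. The partial functions of $A\Phi$ are continuous translation invariant valuations with values in the measures on $M$. They are equivariant because Haar measure is bi-invariant. So they lie in $\CArea^G_M$, and \eqref{eq_finite} follows.
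\end{proof}

\begin{proof}[Proof of Theorem \ref{main_finite}]
(i) For $0<j<k\leq n$ define a bilinear form on $C^\infty(\Sph^j)\times C^\infty(\Sph^{k-j})$ by
\[
\beta_{k,j}(F,F'):=\int_HT_k(F\otimes\vartheta F')\,d\vartheta .
\]
By \eqref{eq_density},
\begin{equation}\label{eq_defect}
\phi_H(K,L)-\phi(K)-\phi(L)=-\phi_0+\sum_{0<j<k}\binom kj\beta_{k,j}\big(h_K^{\otimes j},h_L^{\otimes(k-j)}\big).
\end{equation}
The summands can be separated by dilating $K$ and $L$. Each $\beta_{k,j}$ is symmetric in both groups of variables, and the $h_K^{\otimes j}$ span a dense subspace of the symmetric functions. By Lemma \ref{lem_rank}, a finite formula exists if and only if all $\beta_{k,j}$ have finite rank.

As a distribution on $\Sph^k$, the form $\beta=\beta_{k,j}$ is $H\times H$-invariant. Since $T_k$ is supported on the diagonal, there is a closed $H$-invariant set $Z_{k,j}\subset\Sph$ with
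\[
\operatorname{supp}\beta=\{(u,\dots,u;v,\dots,v):u\in Z_{k,j},\ v\in Hu\}.
\]
We claim that $\beta$ has finite rank if and only if $Z_{k,j}$ consists of finitely many orbits.

Suppose that $Z_{k,j}$ contains $R$ distinct orbits. Choose disjoint invariant open neighborhoods $U_1,\dots,U_R$ of them. There are $F_\alpha\in C_c^\infty(U_\alpha^j)$ and $F'_\alpha\in C_c^\infty(U_\alpha^{k-j})$ with $\beta(F_\alpha,F'_\alpha)\neq0$. For $\alpha\neq\alpha'$ we have $\beta(F_\alpha,F'_{\alpha'})=0$. So the rank is at least $R$.

Suppose now that there are finitely many orbits, and let $q$ be the order of $\beta$. Each $\beta(\cdot,F')$ is an invariant distribution of order at most $q$, supported on a fixed finite union of $H$-orbits in $\Sph^j$. It is determined by its values on invariant functions. By \cite[Theorem 2.3.3]{Hor}, it annihilates every invariant function whose $q$-jet vanishes at one chosen point of each of these orbits. So these distributions lie in a finite-dimensional space, which proves the claim.

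It remains to see that, for a closed invariant set $Z$, the expression \eqref{eq_defect} depends only on germs along $Z$ if and only if all $Z_{k,j}\subset Z$. The ``if'' part is clear. Conversely, dependence on germs passes to each summand by dilation, and then to its polarization. Let $f$ be smooth and vanish near $Z$. Comparing the support functions $R+f$ and $R$, for large $R$, we find that $\beta_{k,j}$ vanishes on $f\otimes f_2\otimes\dots\otimes f_k$. Hence $Z_{k,j}\subset Z$.

(ii) Here $\beta_{k,j}=T_k$. If there is a finite formula, Proposition \ref{prop_rigid} applies to every $k\geq2$. For $u\in Z$ choose $a_u\in G$ with $a_ue_1=u$. Then the density of $\Phi(K)-\Phi^{(1)}(K)$ has the form
\[
g\mapsto\phi_0+\sum_{u\in Z}Q_u(X_K(ga_u)),\qquad Q_u\in\cP .
\]
This is a sum of right translates of the measures $\Phi_P$. Conversely, such translates and all $1$-homogeneous elements satisfy the criterion in (i).

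(iii) If $H$ is transitive, take $Z=\Sph$ in (i). Otherwise $H$ has infinitely many orbits on the connected space $\Sph$, so $C^\infty(\Sph)^H$ is infinite-dimensional. Let $\Phi(K)=V_2(K)\,dx$, where $V_2$ is the second intrinsic volume. On invariant functions, $\beta_{2,1}(f,f')$ is a positive multiple of $\int_\Sph f\,(\Delta+n-1)f'$. The kernel of $\Delta+n-1$ consists of the linear functions, so $\beta_{2,1}$ has infinite rank.
\end{proof}

\section{Locally determined flag area measures}

In this section $H\subset G\cap\O(n-1)$. For $\vartheta\in H$ we have $X_K(g\vartheta)=\vartheta^{-1}X_K(g)\vartheta$. So for $P\in\cP^H$ the measure $\Phi_P(K)$ is right $H$-invariant, and we regard it as a measure on $M$.

\begin{proof}[Proof of Theorem \ref{main_local}]
If $P\in\cP^H$, the measure $\Phi_P$ on $M$ is the image of a smooth rotation measure. It is therefore represented by the fiber integral of the corresponding form \cite[Lemma 2.7]{AB}. (Forms are twisted by the orientation bundle if the fibers are not orientable.) This proves (iii)$\Rightarrow$(ii). The part of the normal cycle above an open set $U\subset\Sph$ is determined by $h_K|_U$, which gives (ii)$\Rightarrow$(i).

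Assume (i). Then $\phi(K)$ depends only on the germ of $h_K$ at $e_1$. By dilation and polarization, as in the preceding proof, every $T_k$ is supported at $(e_1,\dots,e_1)$. Proposition \ref{prop_rigid} gives $\phi(K)=P(X_K(1))$ with $P\in\cP$. Every positive definite matrix occurs as some $X_K(1)$. Hence $P$ is unique, and it is $H$-invariant because $\phi$ is. This is (iii).

For $\Phi_P$ we have $\phi_H(K,L)=(AP)(X_K(1),X_L(1))$, with $AP\in\cP^H\otimes\cP^H$ defined by \eqref{eq_coproduct}. By \eqref{eq_double} and continuity, \eqref{eq_coproduct} is the kinematic coproduct.

By Lemma \ref{lem_poly}, the dual of $\cP$ is $\cB_1(W)=\Sym(\Sym^2W)/I$. Since $H$ is compact, the dual of $\cP^H$ is $\cB_1(W)^H$. For invariant operators $D,D'$ we find
\[
\langle D\otimes D',AP\rangle=D_XD'_YP(X+Y)\big|_{X=Y=0}=(DD'P)(0).
\]
So the product dual to $A$ is the product of $\cB_1(W)^H$.
\end{proof}

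\begin{remark}
For locally determined $\Phi$, the valuation property need not be assumed. Knoerr \cite{Kno} shows that it is automatic for weakly continuous, translation invariant, locally determined maps into the measures on $\Sph$. It suffices to apply this to $K\mapsto\pi_*(f\,\Phi(K))$ for each $f\in C(M)$.
\end{remark}

\section{Explicit formulas on real flag manifolds}

We now prove Theorem \ref{main_real}. Let $\av:\cP\to\cP^H$ denote averaging over $H$. We compute it by passing to signed permutation matrices, a device familiar from the finite free convolution of Marcus, Spielman and Srivastava \cite{MSS}.

\begin{lemma}\label{lem_av}
If $J$ has type $\ba$ and $|J'|=|J|$, then
\[
\av(\det X_{J,J'})=\begin{cases}s_\ba&\text{if }J'=J,\\ \epsilon(J)\,\tilde s_\ba&\text{if }J'=J^c,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
We first show that $s_\ba$ and $\tilde s_\ba$ are $H$-invariant. Let $\Theta$ be the diagonal matrix that equals $z_i$ on the $i$-th block; it commutes with $H$. The coefficient of $z^\ba$ in $\det(1+\Theta X)$ is $\binom\bp\ba s_\ba$, so $s_\ba$ is invariant.

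Let $n-1=2\ell$ and $|J|=\ell$, and write $e_J=\bigwedge_{j\in J}e_j$. Then
\begin{equation}\label{eq_wedge}
e_J\wedge(\Lambda^\ell X)e_J=\epsilon(J)\det X_{J,J^c}\;e_2\wedge\dots\wedge e_n .
\end{equation}
The bivector $\Omega:=\sum_j\Theta e_j\wedge Xe_j$ depends $H$-equivariantly on $X$. By \eqref{eq_wedge},
\begin{equation}\label{eq_pfaff}
\frac{\Omega^\ell}{\ell!}=(-1)^{\ell(\ell-1)/2}\sum_{|\ba|=\ell}\binom\bp\ba\tilde s_\ba\,z^\ba\;e_2\wedge\dots\wedge e_n .
\end{equation}
As $H\subset\SO(W)$, each $\tilde s_\ba$ is invariant.

It is therefore enough to prove the formula for the average over the finite group of signed permutation matrices in $H$. If $J'\neq J,J^c$, there is an index in the symmetric difference of $J$ and $J'$, and another one outside it. Changing the signs of these two coordinates reverses the sign of the minor, so its average is zero.

The finite group permutes the sets of type $\ba$ transitively, since every permutation that preserves the blocks has a signed lift of determinant one. It permutes the polynomials $\det X_{J,J}$ accordingly. By \eqref{eq_wedge} the same is true for the polynomials $\epsilon(J)\det X_{J,J^c}$. This gives the two other cases.
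\end{proof}

\begin{proof}[Proof of Theorem \ref{main_real}]
By Lemma \ref{lem_av}, the $s_\ba$ and $\tilde s_\ba$ span $\cP^H$. On diagonal matrices the $s_\ba$ are linearly independent and the $\tilde s_\ba$ vanish. So the two spans are complementary.

Let $n-1=2\ell$. By Lemma \ref{lem_poly} and Pieri's rule, the degree $\ell$ part of $\cP$ has the same character as
\[
\Lambda^\ell W\otimes\Lambda^\ell W-\Lambda^{\ell-1}W\otimes\Lambda^{\ell+1}W .
\]
Under $\prod_i\O(p_i)$, the module $\Lambda^jW$ is the sum of the $\Lambda^\ba:=\bigotimes_i\Lambda^{a_i}\R^{p_i}$ with $|\ba|=j$. These are absolutely irreducible, self-dual and pairwise non-isomorphic, and $\Lambda^\ba\otimes\det\cong\Lambda^{\bp-\ba}$. Since $H$ is the kernel of $\det$,
\[
\dim(\Lambda^\ba\otimes\Lambda^\bb)^H=\delta_{\ba,\bb}+\delta_{\ba,\bp-\bb}.
\]
The invariants of degree $\ell$ thus have dimension $2d_\ell-d_{\ell-1}$. The $s_\ba$ account for $d_\ell$, which leaves $e=d_\ell-d_{\ell-1}$.

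By \eqref{eq_coproduct}, $A(\av P)=(\av\otimes\av)\,P(X+Y)$ for all $P\in\cP$. Take $P=\det X_{J,J}$ with $J$ of type $\ba$. The Laplace expansion of $P(X+Y)$ has the terms
\[
\pm\det X_{J_1,J_2}\det Y_{J\setminus J_1,J\setminus J_2},\qquad J_1,J_2\subset J,\ |J_1|=|J_2| .
\]
The terms with $J_1=J_2$ have sign $+$ and contribute $\sum_\bb\binom\ba\bb s_\bb\otimes s_{\ba-\bb}$. By Lemma \ref{lem_av}, any other term survives only if $J_2=J_1^c$, which forces $\ba=\bp$ and $|J_1|=\ell$. Its sign is then $\epsilon(J_1)\epsilon(J_1^c)=(-1)^\ell$. Since $Y$ is symmetric, it contributes $(-1)^\ell\tilde s_\bb\otimes\tilde s_\bb$, where $\bb$ is the type of $J_1$. This proves the first formula.

For $P=\epsilon(J)\det X_{J,J^c}$, the mixed terms of the expansion contain minors with disjoint, non-empty index sets of size less than $\ell$. They average to zero, which proves the second formula.

Finally, split the dual space according to the two complementary spans. The dual basis elements $S_\ba^*$ multiply like the monomials $x^\ba/\ba!$ in $\R[x]/\langle x_i^{p_i+1}\rangle$. Let $u,u'$ annihilate all $S_\ba$. Then $x_iu=0$ and
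\[
uu'=(-1)^\ell\,\frac{x^\bp}{\bp!}\sum_{|\bb|=\ell}\binom\bp\bb u(\tilde S_\bb)\,u'(\tilde S_\bb).
\]
The sum is a positive definite bilinear form in $u,u'$. A suitably scaled orthogonal basis $u_1,\dots,u_e$ satisfies the stated relations. There are no further relations, because the quotient in the theorem is spanned by the $x^\ba$, $\ba\leq\bp$, and the $u_\alpha$.
\end{proof}

\begin{remark}
Let $r=2$ and $\bp=(p,q)$. The measure $\Phi_{k,a}$ of \cite{AB} is $\omega_n\binom pa\binom q{k-a}S_{(a,k-a)}$, and the binomial part of our formula agrees with \cite[Theorem 7.1]{AB}.

Let $p=q$, and let $J$ be the first block. Since $\sum_je_j\wedge Xe_j=0$, equation \eqref{eq_pfaff} gives $\tilde s_{(a,p-a)}=\pm\binom pa^{-1}\det X_{J,J^c}$. In the notation of \cite{AB}, the exceptional term is therefore $(-1)^p(p+1)\,\omega_n^{-1}\,\Phi_{ex}\otimes\Phi_{ex}$. The arXiv version of \cite{AB} has an additional factor $2^{-2p}$. For $n=3$, our constant is the coefficient $-2$ of $x_{23}y_{23}$ in $\det(X+Y)$.
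\end{remark}

\section{Algebraic structure in the quaternionic case}

Theorem \ref{main_quat} follows by applying one instance of skew duality twice. The lemma below is classical \cite{Howe}, and we recall the argument.

\begin{lemma}\label{lem_howe}
For a finite-dimensional complex vector space $E$ there is a $\GL(E)$-equivariant algebra isomorphism
\[
\cB_m(E)\cong\Lambda(\C^{2m}\otimes E)^{\Sp(2m,\C)},
\]
which maps degree $k$ to exterior degree $2k$.
\end{lemma}

\begin{proof}
Let $v_j,v'_j$ be a symplectic basis of $\C^{2m}$, and send $w\otimes w$ to $\sum_j(v_j\otimes w)\wedge(v'_j\otimes w)$. By the first fundamental theorem for the symplectic group, the resulting morphism from $\Sym(\Sym^2E)$ to the invariants is onto. The image of $w\otimes w$ involves only $2m$ exterior variables, so its $(m+1)$-st power vanishes. The morphism thus factors through $\cB_m(E)$.

The skew Cauchy formula reads $\Lambda(\C^{2m}\otimes E)=\bigoplus_\nu\Sigma^{\nu'}\C^{2m}\otimes\Sigma^\nu E$, where $\nu'$ is the conjugate partition and $\nu_1\leq2m$. The module $\Sigma^{\nu'}\C^{2m}$ contains exactly one invariant line if all columns of $\nu'$ have even length, and none otherwise. So the invariants form the module $\bigoplus_{\lambda_1\leq m}\Sigma^{2\lambda}E$. By Lemma \ref{lem_poly}, both sides have the same dimension.
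\end{proof}

\begin{proof}[Proof of Theorem \ref{main_quat}]
Let $(g,q)\in\Sp(m+1)\times\Gamma$ act by $v\mapsto gvq^{-1}$. The stabilizer of the standard flag consists of the pairs $(\operatorname{diag}(q,g_1,\dots,g_r),q)$ with $g_i\in\Sp(m_i)$. Such a pair acts on $W=\operatorname{Im}\mathbb H\oplus\bigoplus_i\mathbb H^{m_i}$ by
\[
(w_0,w_1,\dots,w_r)\mapsto(qw_0q^{-1},g_1w_1q^{-1},\dots,g_rw_rq^{-1}).
\]
Hence, as a module over $\Gamma\times\prod_i\Sp(m_i)$,
\[
W\otimes\C\cong\Sym^2C\oplus\bigoplus_i\C^{2m_i}\otimes C .
\]
By Theorem \ref{main_local} and the case $m=1$ of Lemma \ref{lem_howe},
\[
\Area^{G,*}_M\otimes\,\C\cong\cB_1(W\otimes\C)^H\cong\Lambda(W\otimes_\R C')^{H\times\SL(2,\C)} .
\]
The exterior algebra on the right is the graded tensor product of $\Lambda(\Sym^2C\otimes C')$ and the algebras $\Lambda(\C^{2m_i}\otimes C\otimes C')$. The group $\Sp(m_i)$ acts only on the $i$-th of the latter factors. By Lemma \ref{lem_howe} with $E=C\otimes C'$, its invariants there form the algebra $\cB_{m_i}(C\otimes C')$, which lies in even exterior degrees. This identification is equivariant under $\Gamma\times\SL(2,\C)$, and taking the remaining invariants finishes the proof.
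\end{proof}

\end{document}
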